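\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\reg{\operatorname{reg}}
\newcommand\ii{\mathbf{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Set-up}

\begin{document}
\title[Regularity of products of edge ideals and monomial ideals]
{Order of growth of the regularity of products of edge ideals and monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_1,\ldots,I_k$ be the edge ideals of arbitrary graphs and let
$s=a_1+\cdots+a_k$. We prove that
$\reg(I_1^{a_1}\cdots I_k^{a_k})\leq \sum_j\reg(I_j)+8k(s-1)$, and that an
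error term of order $ks$ is unavoidable even when every $I_j$ has a linear
resolution. We also treat monomial ideals of any degree. For each fixed $d$,
the largest regularity of a product of $s$ monomial ideals with $d$-linear
resolutions has order exactly $s^d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded polynomial ring over a field $K$, and write
$\reg(M)$ for the Castelnuovo-Mumford regularity of a finitely generated
graded $R$-module $M$. By the theorem of Cutkosky, Herzog and Trung,
\cite{CHT}, and Kodiyalam, \cite{Kod}, the regularity of the powers of a
homogeneous ideal is eventually a linear function of the exponent. For
products of powers of several ideals it is eventually a maximum of linear
functions, see \cite{BC}. The constants in these results depend on the
ideals in a way that is hard to control. One would like to bound the
regularity of a product by the regularities of its factors.

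For powers of the edge ideal $I(G)$ of one graph, this has been achieved.
Building on the method of Banerjee, \cite{Ban}, Jayanthan and Selvaraja,
\cite{JS}, showed that $\reg(I(G)^s)=2s+\nu(G)-1$ when $G$ is very
well-covered, $\nu(G)$ being the induced matching number. Recently, Dupont
Garc\'ia and Mart\'inez-Bernal, \cite{DM}, found a formula for
$\reg(I(G)^s)$ for every graph. It implies the inequality
\begin{equation}\label{bbh}
\reg(I(G)^s)\leq \reg(I(G))+2(s-1),
\end{equation}
conjectured by Banerjee, Beyarslan and H\`a, \cite{BBH}.

Much less is known when the factors are different. Conca and Herzog,
\cite{CH}, studied the inequality $\reg(IJ)\leq\reg(I)+\reg(J)$. They proved
that a product of $s$ ideals generated by linear forms has regularity $s$.
In higher degrees the inequality can fail, even for monomial ideals with
linear resolutions, \cite{CH}, \cite{Stu}. It holds for two monomial complete
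intersections by a result of Chardin, Minh and Trung, \cite{CMT}. Banerjee,
Das and Selvaraja, \cite{BDS}, bounded $\reg(IJ)$ for two edge ideals
$I\subseteq J$. For sums and intersections of monomial ideals there are sharp
bounds, due to Kalai and Meshulam, \cite{KM}, and Herzog, \cite{Her}.

In this paper we bound the regularity of arbitrary products, independently
of the number of variables.

\begin{theorem}\label{intro1} (Theorems \ref{edge} and \ref{general})
Let $I_1,\ldots,I_k$ be non-zero proper monomial ideals, let
$a_1,\ldots,a_k\geq1$ and put $s=a_1+\cdots+a_k$.
\begin{enumerate}
\item If the $I_j$ are edge ideals of graphs, then
\[\reg(I_1^{a_1}\cdots I_k^{a_k})\leq\sum_{j=1}^k\reg(I_j)+8k(s-1).\]
\item If the $I_j$ are generated in degrees at most $d$, where $d\geq2$, then
\[\reg(I_1^{a_1}\cdots I_k^{a_k})\leq (d^2s)^{d-1}\sum_{j=1}^k(\reg(I_j)+4).\]
\end{enumerate}
\end{theorem}

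Both bounds hold more generally for all sums and intersections of products of
at most $s$ of the ideals. In view of \eqref{bbh}, one might hope that the
term $8k(s-1)$ can be replaced by a constant multiple of $s$. Our second
result shows that both bounds have the correct order.

\begin{theorem}\label{intro2} (Corollary \ref{order})
Let $1\leq k\leq s$ and consider products $I_1^{a_1}\cdots I_k^{a_k}$ with
positive exponents of sum $s$, in any number of variables.
\begin{enumerate}
\item If the $I_j$ range over edge ideals with linear resolutions, then the
largest regularity lies between $ks/8$ and $8ks$.
\item Fix $d\geq2$ and let $k\geq4(d-1)$. If the $I_j$ range over monomial
ideals with $d$-linear resolutions, then the largest regularity is
$ks^{d-1}$, up to a factor depending only on $d$.
\end{enumerate}
In particular, the largest regularity of a product of $s$ monomial ideals with
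$d$-linear resolutions has order $s^d$.
\end{theorem}

For $d=1$, the last assertion is contained in the theorem of Conca and Herzog.
For $d=2$, it says that a product of $s$ edge ideals can have regularity at
least $s^2/8$ while the regularities of the factors add up to $2s$. We do not
obtain the best constants. In particular, for $k=1$, Theorem \ref{intro1}(1)
is weaker than \eqref{bbh}.

As in \cite{Ban} and \cite{JS}, we argue by induction on colon ideals.
However, we do not take colons by the generators of a power. We place the
current colon ideal inside a simpler ideal, and take colons by the multigraded
shifts in the resolution of that ideal. The simpler ideal is found using two
ideas from combinatorics: the sunflowers of Erd\H{o}s and Rado, \cite{ER}, and
the matching arguments used to reduce set packing problems, as in \cite{AK}.

Section \ref{prelim} contains the tools we need and the inductive step. We
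prove the bound for edge ideals in Section \ref{sec-edge} and the bound for
monomial ideals in Section \ref{sec-general}. The examples giving the lower
bounds are constructed in Section \ref{sec-lower}.

\section{Preliminaries}\label{prelim}

The field $K$ is arbitrary. We write $\beta_{i,b}$ for multigraded Betti
numbers and $|b|$ for the sum of the entries of $b$. The unit ideal has
regularity $\reg(R)=0$. For a monomial ideal $I$ and a monomial $m$, let
$I_{\leq m}$ be the ideal generated by those monomials of $I$ which divide
$m$. It is zero unless $m\in I$. Graphs are finite and simple and may have
isolated vertices. A matching is \textit{maximal} if it is maximal with
respect to inclusion.

\begin{lemma}\label{known}
Let $I,J$ be proper monomial ideals and let $m$ be a monomial.
\begin{enumerate}
\item \cite{GHP} We have $\beta_{i,b}(I_{\leq m})=\beta_{i,b}(I)$ if $x^b$
divides $m$, and $\beta_{i,b}(I_{\leq m})=0$ otherwise. Hence
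$\reg(R/I_{\leq m})\leq\reg(R/I)$.
\item \cite{KM}, \cite{Her} $\reg(R/(I+J))\leq\reg(R/I)+\reg(R/J)$.
\item \cite{CHHKTT} $\reg(I:m)\leq\reg(I)$.
\item \cite{Woo} If $M$ is a maximal matching of a graph $G$, then
$\reg(R/I(G))\leq|M|$.
\end{enumerate}
\end{lemma}

The next lemma is the inductive step. Its proof is close in spirit to the
constructions of \cite{KM} and \cite{Her}.

\begin{lemma}\label{step}
Let $Q=(Z)+Q_1+\cdots+Q_p$, where $Z$ is a set of variables and the $Q_l$ are
proper monomial ideals. For every non-zero monomial ideal $A\subseteq Q$,
there is a monomial $m\in Q$ such that
\[\reg(A)\leq\reg(A:m)+1+\sum_{l=1}^p\reg\big(R/(Q_l)_{\leq m}\big).\]
\end{lemma}
\begin{proof}
Let $F_\bullet$ be the minimal multigraded free resolution of $Q$, and put
\[F_i'=\bigoplus_{x^c\in A}(F_i)_c .\]
As $A$ is an ideal, $F'_\bullet$ is a subcomplex of $R$-modules. The sequence
$F'_\bullet\to A\to0$ agrees with $F_\bullet\to Q\to0$ in each degree $c$ with
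$x^c\in A$, and it vanishes in all other degrees. So it is exact, and
therefore $\reg(A)\leq\max_i\{\reg(F'_i)-i\}$. A summand $R(-b)$ of $F_i$
contributes the summand $(A:x^b)(-b)$ to $F_i'$. Hence there are $i$ and $b$
with $\beta_{i,b}(Q)\neq0$ and
\[\reg(A)\leq\reg(A:x^b)+|b|-i.\]
The monomial $m=x^b$ lies in $Q$. By Lemma \ref{known}(1),
$|b|-i\leq\reg(Q_{\leq m})=1+\reg(R/Q_{\leq m})$. Now
$Q_{\leq m}=(Z)_{\leq m}+\sum_l(Q_l)_{\leq m}$ and
$\reg(R/(Z)_{\leq m})=0$, so Lemma \ref{known}(2) finishes the proof.
\end{proof}

We also need a fact about matchings in bipartite graphs.

\begin{lemma}\label{rematch}
Consider a bipartite graph with a finite side $\Sigma$. For a finite subset $D$
of the other side, let $\mu(D)$ be the largest size of a matching between
$\Sigma$ and $D$. Let $U$ be another such subset, and suppose that
$\mu(D\cup\{u\})=\mu(D)$ for all $u\in U$. Then every subset of $\Sigma$ that
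can be matched into $D\cup U$ can be matched into $D$.
\end{lemma}
\begin{proof}
The function $\mu$ is the rank function of a matroid, \cite{EF}. So
$\mu(D\cup U)=\mu(D)$. Choose $D'\subseteq D$ of size $\mu(D)$ which is covered
by a matching. Suppose that $\Sigma'\subseteq\Sigma$ can be matched into
$D\cup U$. The Mendelsohn--Dulmage theorem, \cite{MD}, states that two sets on
opposite sides, each covered by some matching, are covered by a single
matching. Thus a matching between $\Sigma$ and $D\cup U$ covers both $\Sigma'$
and $D'$. It has at most $|D'|$ edges, so it uses no vertex of $D\cup U$
outside $D'$.
\end{proof}

The following notation is used in the next two sections.

\begin{setup}\label{setup}
Let $I_1,\ldots,I_k$ be non-zero proper monomial ideals generated in degrees at
most $d$, where $d\geq2$, and let $s\geq1$. Write
$I^a=I_1^{a_1}\cdots I_k^{a_k}$ for $a\in\mathbb{Z}_{\geq0}^k$. Let $P$ be any
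ideal obtained from the ideals $I^a$ with $1\leq|a|\leq s$ by taking sums and
intersections.

Let $\Omega$ be a set consisting of infinitely many copies of each variable.
For a finite set $W\subseteq\Omega$, let $x^W$ be the product of the
corresponding variables, counted with multiplicity. A \emph{$j$-set} is a set
$E\subseteq\Omega$ with $|E|\leq d$ and $x^E\in I_j$. A \emph{packing of type
$a$} is a family of pairwise disjoint coloured sets in which, for each $j$,
exactly $a_j$ members have colour $j$, and these members are $j$-sets. Thus
$x^W\in I^a$ if and only if $W$ contains a packing of type $a$.
\end{setup}

A monomial lies in a sum of monomial ideals only if it lies in one of the
summands. This gives the following.

\begin{obs}\label{obs}
Let $W\subseteq\Omega$ be finite with $x^W\notin P$, and let $Q$ be a monomial
ideal. Suppose that whenever $U\subseteq\Omega\setminus W$ is finite,
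$x^U\notin Q$, and $W\cup U$ contains a packing of type $a$ with $|a|\leq s$,
the set $W$ also contains a packing of type $a$. Then $(P:x^W)\subseteq Q$.
\end{obs}

\section{Bounding the regularity: The edge ideal case}\label{sec-edge}

In this section $d=2$ and $I_j=I(G_j)$ for graphs $G_1,\ldots,G_k$ on the set of
variables. Every $j$-set has two elements, and we call it a
\textit{$j$-edge}. We bound $\reg(P:x^W)$ in terms of the following data.

\begin{definition}\label{state}
A \emph{state} consists of a finite set $W\subseteq\Omega$, a set
$J\subseteq\{1,\ldots,k\}$ and matchings $M_j$ for $j\in J$, such that:
\begin{enumerate}
\item for $j\in J$, $M_j$ is a maximal matching of $j$-edges in $W$, and
$|M_j|\leq2s-2$;
\item for $j\notin J$, the set $W$ contains $2s-1$ pairwise disjoint $j$-edges.
\end{enumerate}
\end{definition}

Given a state, let $V(M_j)$ be the set of elements covered by $M_j$, and put
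\[C=\bigcup_{j\in J}V(M_j),\qquad D=W\setminus C,\qquad
\Sigma=\{(j,c)\mid j\in J,\ c\in V(M_j)\}.\]
The members of $\Sigma$ are called \textit{slots}. Join a slot $(j,c)$ to an
element $u\in\Omega\setminus C$ when $\{c,u\}$ is a $j$-edge. With $\mu$ as in
Lemma \ref{rematch}, set $\delta=|\Sigma|-\mu(D)$ and
\[\Phi=\delta+\sum_{j\in J}\Big(\reg(I_j)+4(2s-2-|M_j|)\Big).\]
This is a non-negative integer.

Call a variable \textit{useful} if a copy $u\notin W$ of it satisfies one of the
following conditions, which do not depend on the choice of the copy:
\begin{enumerate}
\item[(a)] for some $j\in J$, $u$ forms a $j$-edge with an element of
$W\setminus V(M_j)$;
\item[(b)] $\mu(D\cup\{u\})>\mu(D)$.
\end{enumerate}
Let $Z$ be the set of useful variables and put $Q=(Z)+\sum_{j\in J}I_j$.

\begin{lemma}\label{contain-edge}
If $x^W\notin P$, then $(P:x^W)\subseteq Q$.
\end{lemma}
\begin{proof}
We apply Observation \ref{obs}. Let $U$ be disjoint from $W$ with
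$x^U\notin Q$, and take a packing of type $a$ in $W\cup U$, where $|a|\leq s$.
First discard its edges with colours outside $J$.

Let $j\in J$. There is no $j$-edge inside $U$, as $x^U\notin I_j$. There is none
between $U$ and $W\setminus V(M_j)$, as no element of $U$ satisfies (a). There
is none inside $W\setminus V(M_j)$, as $M_j$ is maximal. So every $j$-edge in
$W\cup U$ meets $V(M_j)$.

Hence each remaining edge of colour $j$ either lies in $C$, or has the form
$\{c,u\}$ with $c\in V(M_j)$ and $u\in D\cup U$. The edges of the second kind
match a set of slots into $D\cup U$. No element of $U$ satisfies (b), so by
Lemma \ref{rematch} the same slots can be matched into $D$. Replace the
endpoints $u$ accordingly. Since $D\cap C=\emptyset$, we get a packing in $W$
with $a_j$ edges of colour $j$ for each $j\in J$.

Now restore the edges with colours $j\notin J$, one at a time. At each step at
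most $2s-2$ elements are in use. So one of the $2s-1$ edges given by Definition
\ref{state}(2) is available. Therefore $W$ contains a packing of type $a$.
\end{proof}

\begin{theorem}\label{edge}
With the notation of Set-up \ref{setup}, suppose that $I_1,\ldots,I_k$ are edge
ideals. Then
\[\reg(P)\leq\sum_{j=1}^k\reg(I_j)+8k(s-1).\]
\end{theorem}
\begin{proof}
We show that $\reg(P:x^W)\leq\Phi$ for every state, by induction on $\Phi$. The
theorem is the case in which $J=\{1,\ldots,k\}$, and $W$ and all $M_j$ are
empty.

If $x^W\in P$, then the regularity is $0$. Otherwise, Lemmas
\ref{contain-edge} and \ref{step} give a monomial $m\in Q$ with
\begin{equation}\label{e1}
\reg(P:x^W)\leq\reg(P:x^Wm)+1+\sum_{j\in J}\reg\big(R/(I_j)_{\leq m}\big).
\end{equation}
Write $m=x^U$ with $U\cap W=\emptyset$, and put $W'=W\cup U$. Since $Q$ is
squarefree, the monomial $m$ given by the proof of Lemma \ref{step} is
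squarefree. So $(I_j)_{\leq m}$ is the edge ideal of the graph formed by the
$j$-edges inside $U$.

For $j\in J$, enlarge $M_j$ to a maximal matching $M'_j$ of $j$-edges in $W'$ in
two steps. First add a maximal matching of $j$-edges in $U$, with $p_j$ edges.
Then add $q_j$ further edges. Each of the latter has one endpoint in $U$ and one
in $W$. Let $J'=\{j\in J\mid |M'_j|\leq2s-2\}$. Then $W'$, $J'$ and the $M'_j$
for $j\in J'$ form a state, whose data we mark with a prime. Put
$p=\sum_{j\in J'}p_j$ and $q=\sum_{j\in J'}q_j$.

In \eqref{e1}, apply Lemma \ref{known}(4) for $j\in J'$ and Lemma
\ref{known}(1) for $j\in J\setminus J'$. This gives
\[\reg(P:x^W)\leq\reg(P:x^{W'})+\kappa,\qquad
\kappa=1+p+\sum_{j\in J\setminus J'}(\reg(I_j)-1).\]
As $\kappa\geq1$, the induction is complete once we show that
$\Phi-\Phi'\geq\kappa$.

Suppose first that $p=q=0$ and $J'=J$. Then $m\notin I_j$ for all $j\in J$, and
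no element of $U$ satisfies (a). Since $m\in Q$, some element of $U$ satisfies
(b). Here $\Sigma'=\Sigma$ and $D'=D\cup U$. So $\delta'\leq\delta-1$ and
$\Phi-\Phi'\geq1=\kappa$.

Suppose now that $p+q+|J\setminus J'|\geq1$. Take a maximum matching between
$\Sigma$ and $D$. It misses $\delta$ slots. In the new state some old slots
disappear, $2(p+q)$ new slots appear, and at most $q$ elements of $D$ move into
$C'$. The part of the matching that survives shows that
$\delta'\leq\delta+2p+3q$. Therefore
\begin{align*}
\Phi-\Phi'&\geq-(2p+3q)+4(p+q)+\sum_{j\in J\setminus J'}\reg(I_j)\\
&=\kappa+\big(p+q+|J\setminus J'|-1\big)\ \geq\ \kappa.\qedhere
\end{align*}
\end{proof}

The following example shows that the coefficient of $\sum_j\reg(I_j)$ cannot be
lowered, and that $8$ cannot be replaced by a number less than $2$.

\begin{example}\label{vwc}
Let $G_1,\ldots,G_k$ be very well-covered graphs on disjoint vertex sets. By
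\cite{JS}, $\reg(I_j^t)=\reg(I_j)+2(t-1)$ for all $t\geq1$, and
$\reg(I_j)=\nu(G_j)+1$ may be arbitrarily large. Taking tensor products of
resolutions, we get, for positive $a_j$ with sum $s$,
\begin{align*}
\reg(I_1^{a_1}\cdots I_k^{a_k})&=\textstyle\sum_j\reg(I_j)+2(s-k),\\
\reg(I_1^s+\cdots+I_k^s)&=\textstyle\sum_j\reg(I_j)+2k(s-1)-(k-1).
\end{align*}
\end{example}

\section{Bounding the regularity: The general monomial case}\label{sec-general}

We return to Set-up \ref{setup} with arbitrary $d\geq2$, and put $N=d(s-1)$. The
matchings $M_j$ are now replaced by trees of sunflowers.

\begin{definition}\label{forest}
A \emph{forest} on a finite set $W\subseteq\Omega$ consists of one rooted tree
for each colour $j$, with the following data.
\begin{enumerate}
\item Each node $\tau$ has depth at most $d-1$ and a label $T_\tau\subseteq W$.
The root has depth $0$ and the empty label. The nodes of depth $d-1$ are called
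\emph{slots}, and the others are called \emph{inner}.
\item Each inner node $\tau$ of colour $j$ has at most $N+1$ pairwise disjoint
\emph{petals}. These are non-empty sets $F\subseteq W\setminus T_\tau$ with
$|F|\leq d$ and $x^{T_\tau\cup F}\in I_j$. We write $C_\tau$ for their union.
\item An inner node $\tau$ has one child for each $c\in C_\tau$, labelled
$T_\tau\cup\{c\}$.
\end{enumerate}
An inner node $\tau$ of colour $j$ is \emph{full} if it has $N+1$ petals or if
$x^{T_\tau}\in I_j$. Otherwise it is \emph{open}. The forest is
\emph{complete} if $x^{W\setminus C_\tau}\notin I_j$ for every $j$ and every
open node $\tau$ of colour $j$.
\end{definition}

A node has at most $B=d(N+1)\leq d^2s$ children. So each tree has at most
$2B^{d-2}$ inner nodes, and its number of petals is at most
\[\Pi=2(N+1)B^{d-2}=\tfrac{2}{d}B^{d-1}.\]
Suppose that completeness fails at an open node $\tau$ of colour $j$. Then
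$W\setminus C_\tau$ contains a $j$-set $E$, and $E\not\subseteq T_\tau$. We may
add $E\setminus T_\tau$ as a new petal of $\tau$, together with the
corresponding children, which have no petals yet. Since the number of petals is
bounded, every forest extends in this way to a complete forest on the same set.

Fix a complete forest on $W$. Let $C$ be the union of all its petals,
$D=W\setminus C$, and $\Sigma$ the set of slots. All labels are contained in
$C$. Join a slot $\tau$ of colour $j$ to $u\in\Omega\setminus C$ when
$T_\tau\cup\{u\}$ is a $j$-set. With $\mu$ as in Lemma \ref{rematch}, put
$\delta=|\Sigma|-\mu(D)$. Let $Z$ be the set of variables having a copy
$u\notin W$ with $\mu(D\cup\{u\})>\mu(D)$. For an open node $\tau$ of colour
$j$, the ideal $Q_\tau=(I_j:x^{W\setminus C_\tau})$ is proper. Set
\[Q=(Z)+\sum_{\tau\text{ open}}Q_\tau .\]

\begin{lemma}\label{contain-general}
If $x^W\notin P$, then $(P:x^W)\subseteq Q$.
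\end{lemma}
\begin{proof}
Let $U$ be disjoint from $W$ with $x^U\notin Q$, and take a packing of type $a$
in $W\cup U$, where $|a|\leq s$. For each member $E$, of colour $j$ say, we walk
down the tree of colour $j$ from its root, through nodes whose labels lie in
$E$. At an open node $\tau$ the set $E$ must meet $C_\tau$, since otherwise
$x^U\in Q_\tau$. We then pass to the child given by an element of
$E\cap C_\tau$. The walk stops at a full node or at a slot.

If it stops at a full node $\tau$, replace $E$ for the moment by $T_\tau$. If it
stops at a slot $\tau$, then $|T_\tau|=d-1$. So either $E\subseteq C$, or
$E=T_\tau\cup\{u\}$ with $u\in D\cup U$. Different members give different slots,
because they are disjoint and $d\geq2$. By Lemma \ref{rematch}, we may replace
the elements $u$ by distinct elements of $D$, so that these members remain
$j$-sets for their respective colours. We now have $|a|$ disjoint subsets of
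$W$, each of size at most $d$.

Finally, treat the labels $T_\tau$ of full nodes one at a time. Let $j$ be the
colour of $\tau$. If $T_\tau$ is a $j$-set, keep it. If not, then $\tau$ has
$N+1$ disjoint petals, while the other sets have at most $N$ elements in total.
Choose a petal $F$ which avoids them, and replace $T_\tau$ by a $j$-set
contained in $T_\tau\cup F$. In the end we have a packing of type $a$ in $W$, and
Observation \ref{obs} applies.
\end{proof}

\begin{theorem}\label{general}
With the notation of Set-up \ref{setup},
\[\reg(P)\leq(d^2s)^{d-1}\sum_{j=1}^k(\reg(I_j)+4).\]
\end{theorem}
\begin{proof}
For a complete forest on $W$ with $\pi_j$ petals in the tree of colour $j$, put
\[\Phi=\delta+\sum_{j=1}^k(\reg(I_j)+2d)(\Pi-\pi_j)\geq0.\]
We show that $\reg(P:x^W)\leq\Phi$, by induction on $\Phi$. This suffices,
because the $k$ roots alone form a complete forest on $W=\emptyset$, and for this
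forest
\[\Phi=\Pi\sum_j(\reg(I_j)+2d)\leq B^{d-1}\sum_j(\reg(I_j)+4).\]

We may assume that $x^W\notin P$. Lemmas \ref{contain-general} and \ref{step}
give a monomial $m\in Q$ with
\[\reg(P:x^W)\leq\reg(P:x^Wm)+\kappa,\qquad
\kappa=1+\sum_{\tau\text{ open}}\reg\big(R/(Q_\tau)_{\leq m}\big).\]
Write $m=x^U$ with $U\cap W=\emptyset$. Extend the forest to a complete forest on
$W'=W\cup U$, adding $n_j$ petals of colour $j$. As before, it is enough to
prove that $\Phi-\Phi'\geq\kappa$.

An open node $\tau$ of colour $j$ contributes to $\kappa$ only if $m\in Q_\tau$.
In that case it receives a new petal, and its contribution is at most
$\reg(I_j)-1$ by Lemma \ref{known}(1) and (3). Hence
\[\kappa\leq1+\sum_jn_j(\reg(I_j)-1).\]
If all $n_j$ are zero, then $m$ lies in no $Q_\tau$, so it is divisible by a
variable of $Z$. The slots are unchanged and $D'=D\cup U$. Thus
$\delta'\leq\delta-1$ and $\Phi-\Phi'\geq1=\kappa$.

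Otherwise, note that each new petal creates at most $d$ slots and removes at most
$d$ elements from $D$. So $\delta'\leq\delta+2d\sum_jn_j$, and
$\Phi-\Phi'\geq\sum_jn_j\reg(I_j)\geq\kappa$.
\end{proof}

\section{Regularity of products of ideals with linear resolutions}\label{sec-lower}

We now construct products of large regularity. The first lemma lets us prescribe
many generators of an ideal while keeping its resolution linear.

\begin{lemma}\label{split}
Let $d\geq2$ and partition the variables into sets $X$ and $Y$, with $|X|\geq d$.
Call a monomial \emph{mixed} if it is the product of $d-1$ distinct variables of
$X$ and one variable of $Y$. Let each of $I_1,\ldots,I_k$ be generated by all
squarefree monomials of degree $d$ in $X$, together with some mixed monomials.
\begin{enumerate}
\item Each $I_j$ has a $d$-linear resolution.
\item Let $m$ be a monomial of degree $(d-1)s$ in the variables of $X$. If a
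product of $s$ of the generators divides $m$, then all its factors are mixed,
and each variable of $X$ has the same exponent in the product as in $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that $I_j$ has linear quotients, \cite[Section 4]{CH}.
The squarefree monomials of degree $d$ in $X$ have linear quotients in the
lexicographic order. List the mixed generators after them in any order. Let $wy$
be a mixed generator, with $y\in Y$. The colon of the earlier generators by $wy$
contains each $x\in X$ that does not divide $w$, since $xw$ is an earlier
generator. An earlier generator divisible by no such $x$ has the form $wy'$, and
it contributes the variable $y'$. So the colon ideal is generated by variables.

(2) A generator has degree at least $d-1$ in $X$, with equality only if it is
mixed.
\end{proof}

The smallest case of the construction is the following.

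\begin{example}
The ideals $I=(xx',xu,x'u')$ and $J=(xx',x'v,xv')$ are edge ideals of paths and
have regularity $2$. For $m=xx'uu'vv'$, we have
$(IJ)_{\leq m}=xx'(uv,u'v')$. Hence $\reg(IJ)\geq5$.
\end{example}

In general, we use the prescribed number of factors from each ideal to force many
more such pairs $uv$.

\begin{setup}\label{construction}
Fix $d\geq2$, $h\geq2$ and $\ell\geq1$. We define ideals $A_q,A'_q$ for
$1\leq q\leq d-1$, and $B_j,B'_j$ for $1\leq j\leq\ell$. Let $\gamma$ run over
these $2(d-1)+2\ell$ names, and let $\ii=(i_1,\ldots,i_{d-1})$ run over
$\{1,\ldots,h\}^{d-1}$. Take
\begin{itemize}
\item variables $x_{q,i},x'_{q,i}$ $(1\leq i\leq h)$, $c_j,c'_j$
$(1\leq j<\ell)$ and $e_\gamma$ in $X$;
\item variables $u_{j,\ii},u'_{j,\ii},v_{j,\ii},v'_{j,\ii}$
$(1\leq j\leq\ell)$ in $Y$;
\item \emph{blocks} $y_{q,i},y'_{q,i}$ $(1\leq i<h)$, $z_j,z'_j$
$(1\leq j<\ell)$ and $f_\gamma$.
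\end{itemize}
Each block is the product of one new variable of $Y$ and $d-2$ new variables of
$X$, and different blocks share no variable. Put
$x_\ii=\prod_qx_{q,i_q}$ and $x'_\ii=\prod_qx'_{q,i_q}$. The ideals are as in
Lemma \ref{split}. The mixed generators of the ideal $\gamma$ are
$e_\gamma f_\gamma$ and the following:
\[
\begin{array}{lll}
A_q: & x_{q,i}\,y_{q,i},\quad x'_{q,i+1}\,y'_{q,i} & (1\leq i<h),\\[2pt]
A'_q: & x_{q,i+1}\,y_{q,i},\quad x'_{q,i}\,y'_{q,i} & (1\leq i<h),\\[2pt]
B_j: & c_jz_j,\quad c_{j-1}z'_{j-1},\quad x_\ii u_{j,\ii},\quad x'_\ii u'_{j,\ii}
& (\text{all }\ii),\\[2pt]
B'_j: & c'_jz'_j,\quad c'_{j-1}z_{j-1},\quad x'_\ii v_{j,\ii},\quad x_\ii v'_{j,\ii}
& (\text{all }\ii).
\end{array}
\]
Monomials involving $c_0,c'_0,c_\ell$ or $c'_\ell$ are omitted. All these ideals
are squarefree and have $d$-linear resolutions. For $d=2$ they are edge ideals.
\end{setup}

\begin{theorem}\label{lower}
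Let $P$ be a product of powers of the ideals in Set-up \ref{construction}.
Suppose that each $A_q,A'_q$ has exponent at least $h-1$, and each $B_j,B'_j$ has
exponent at least $1$. If $s$ is the sum of the exponents, then
\[\reg(P)\geq ds-1+2\ell h^{d-1}.\]
\end{theorem}
\begin{proof}
Let $g_\gamma$ be the amount by which the exponent of $\gamma$ exceeds the stated
minimum. Thus $s=2(d-1)(h-1)+2\ell+\sum_\gamma g_\gamma$. Let $m$ be the monomial
in which $e_\gamma$ and the variables of $f_\gamma$ have exponent $g_\gamma$, and
all other variables have exponent $1$. Counted with multiplicity, $m$ contains
$s-2$ blocks. So its degree in $X$ is
\[(d-2)(s-2)+2(d-1)h+2(\ell-1)+\sum_\gamma g_\gamma=(d-1)s.\]
We determine the products of generators, taken with the multiplicities prescribed
by $P$, which divide $m$.

By Lemma \ref{split}(2), all factors are mixed, and $e_\gamma f_\gamma$ occurs
exactly $g_\gamma$ times. Remove these factors. There remain $h-1$ factors from
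each $A_q$ and each $A'_q$, and one factor from each $B_j$ and each $B'_j$. They
use each of $x_{q,i},x'_{q,i},c_j,c'_j$ exactly once, and each block at most
once.

The variable $c_t$ is supplied by $B_t$ or by $B_{t+1}$, and each of these ideals
supplies at most one such variable. So there is an index $j\in\{1,\ldots,\ell\}$
such that $c_t$ comes from $B_t$ for $t<j$, and from $B_{t+1}$ for $t\geq j$.
These factors use the block $z_t$ for $t<j$, and $z'_t$ for $t\geq j$. Likewise
there is an index $j'$ such that the factor containing $c'_t$ uses $z'_t$ for
$t<j'$, and $z_t$ for $t\geq j'$. If $j\neq j'$, then a block with index
$t=\min\{j,j'\}$ is used twice. Hence $j=j'$, and all the blocks $z_t,z'_t$ are
used. Among the ideals $B_t,B'_t$, only $B_j$ and $B'_j$ are left.

For each $q$, the $h$ variables $x_{q,i}$ cannot all come from $A_q$ and $A'_q$,
as there are only $h-1$ blocks $y_{q,i}$. The same holds for the $x'_{q,i}$. So
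one of the factors from $B_j$ and $B'_j$ contains some $x_\ii$, and the other
contains some $x'_{\ii'}$.

Fix $q$. The variables $x_{q,i}$ with $i\neq i_q$ are matched with the blocks
$y_{q,i}$ along the path
\[x_{q,1},\ y_{q,1},\ x_{q,2},\ \ldots,\ y_{q,h-1},\ x_{q,h}.\]
This can be done in exactly one way, and it takes $i_q-1$ factors from $A_q$. In
the same manner, the primed variables take $h-i'_q$ factors from $A_q$. The total
is $h-1$, so $i_q=i'_q$. Therefore $\ii=\ii'$, and the factors from $B_j$ and
$B'_j$ have product
\[x_\ii x'_\ii\,u_{j,\ii}v_{j,\ii}\qquad\text{or}\qquad
x_\ii x'_\ii\,u'_{j,\ii}v'_{j,\ii}.\]

Conversely, for all $j$ and $\ii$ and for both alternatives, the factors just
described have the prescribed multiplicities and their product divides $m$. Every
such product contains all the blocks of $m$ and its whole $X$-part. Hence
\[P_{\leq m}=w\cdot\big(u_{j,\ii}v_{j,\ii},\ u'_{j,\ii}v'_{j,\ii}\mid
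1\leq j\leq\ell,\ \ii\in\{1,\ldots,h\}^{d-1}\big)\]
for a monomial $w$ of degree $ds-2$. The ideal in parentheses is a complete
intersection of $2\ell h^{d-1}$ quadrics, so its regularity is
$2\ell h^{d-1}+1$. The result follows from Lemma \ref{known}(1).
\end{proof}

For $1\leq k\leq s$, let $f_d(k,s)$ be the supremum of
$\reg(I_1^{a_1}\cdots I_k^{a_k})$. It is taken over all monomial ideals $I_j$ with
$d$-linear resolutions, in any number of variables and not necessarily distinct,
and over all positive exponents with sum $s$. Let $e(k,s)$ be the same supremum
taken over edge ideals with linear resolutions.

\begin{corollary}\label{order}
For all $1\leq k\leq s$, we have $ks/8\leq e(k,s)\leq8ks$. For $d\geq2$ and
$4(d-1)\leq k\leq s$, we have
\[\frac k4\left(\frac{s}{4(d-1)}\right)^{d-1}\leq f_d(k,s)\leq
(d+4)\,k\,(d^2s)^{d-1}.\]
In particular, $f_d(s,s)$ has order $s^d$.
\end{corollary}
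\begin{proof}
The upper bounds follow from Theorems \ref{edge} and \ref{general}. Suppose that
$k\geq4(d-1)$, and take
\[\ell=\lfloor k/4\rfloor\geq1,\qquad
h=1+\left\lfloor\frac{s}{4(d-1)}\right\rfloor\geq2.\]
Then $2(d-1)+2\ell\leq k$ and $2(d-1)(h-1)+2\ell\leq s$. So there is a product $P$
as in Theorem \ref{lower} with total exponent $s$. By repeating ideals, we may
write it with exactly $k$ positive exponents. We have
\[\reg(P)\geq ds-1+2\lfloor k/4\rfloor\left(\frac{s}{4(d-1)}\right)^{d-1}.\]
Since $\lfloor k/4\rfloor\geq k/8$, the lower bound for $f_d(k,s)$ follows. For
$d=2$ and $k\geq4$ we get $e(k,s)\geq2s-1+(k-3)s/8\geq ks/8$. For $k\leq3$, it
is enough to note that $e(k,s)\geq2s$.
\end{proof}

Herzog, Hibi and Zheng, \cite{HHZ}, showed that all powers of an edge ideal with a
linear resolution again have linear resolutions. Theorem \ref{lower} applies to
all sufficiently large exponents, so there is no analogue for several such ideals,
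even asymptotically. In fact, two graphs are enough.

\begin{corollary}\label{two}
For each $t\geq2$, there are edge ideals $I$ and $J$ with linear resolutions such
that
\[\reg(I^aJ^b)\geq2(a+b)+t-1\qquad\text{for all }a,b\geq t.\]
\end{corollary}
\begin{proof}
In Lemma \ref{split}, take $d=2$,
\[X=\{x,x_1,\ldots,x_t,e,e'\},\qquad Y=\{u,v,y_1,\ldots,y_t,f,f'\}.\]
Let the mixed generators of $I$ be $xu$, $ef$ and the $x_iy_i$. Let those of $J$
be $xv$, $e'f'$ and the $x_iy_{i+1}$, with indices modulo $t$. The monomial
\[m=(xuv)^t(ef)^{a-t}(e'f')^{b-t}\prod_{i=1}^tx_iy_i\]
has degree $a+b$ in $X$. So in a generator of $I^aJ^b$ dividing $m$, the factors
$ef$ and $e'f'$ occur $a-t$ and $b-t$ times, and the factors containing the $x_i$
form a perfect matching of a cycle of length $2t$. The latter all come from the
same ideal. The $t$ factors containing $x$ then come from the other ideal. Both
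cases occur, and hence $(I^aJ^b)_{\leq m}=w(u^t,v^t)$ with
$\deg w=2(a+b)-t$. This ideal has regularity $2(a+b)+t-1$.
\end{proof}

Taking $a=b=t$ shows that the slope $2$ in \eqref{bbh} does not persist for two
graphs, and by Corollary \ref{order} the slope for $k$ graphs has order $k$. By
Example \ref{vwc}, the best constant in Theorem \ref{edge} lies between $2$ and
$8$. This leads to the following question.

\begin{question}
Let $P$ be as in Theorem \ref{edge}. Is it true that
$\reg(P)\leq\sum_j\reg(I_j)+2k(s-1)$?
\end{question}

The answer is positive for $k=1$ by \eqref{bbh}, and for $s=1$ by Theorem
\ref{edge}.

\end{document}
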